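\documentclass{amsart}
\usepackage{amsmath, amsthm, amssymb}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\reg}{reg}
\DeclareMathOperator{\size}{size}

\title{Secondary Polytopes of Random Point Sets}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We show that, for fixed $d \geq 4$, a set of $n$ random points in a convex body in $\R^d$ has $(\log\log n)^{\Theta(n)}$ regular triangulations with high probability. When $d$ is even, the largest of these has $\Theta(n(\log\log n)^{d/2-1})$ simplices. As an application, we show that cyclic polytopes with many vertices do not minimize the number of regular triangulations in any dimension $d \geq 3$, answering a question raised by Fern\'andez and Santos.
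\end{abstract}

\maketitle

\section{Introduction}

In \cite{fs}, building on \cite{kvy}, Fern\'andez and Santos proved that the convex $n$-gon has the fewest regular triangulations among all sets of $n$ points in general position in the plane. They asked what happens in higher dimensions, and raised the possibility that cyclic polytopes minimize the number of regular triangulations. In fixed dimension $d$ every configuration has at most $n^{O(n)}$ regular triangulations, and for $d \geq 3$ certain realizations of cyclic polytopes have $n^{\Omega(n)}$ \cite{pps}. To our knowledge, no configurations in general position with $n^{o(n)}$ regular triangulations were known for any $d \geq 3$. This paper shows that random configurations have this property. Our main result is Theorem~\ref{thm:main}, by which $n$ random points in a convex body of dimension $d \geq 4$ have $(\log\log n)^{\Theta(n)}$ regular triangulations. The upper bound also holds for $d = 3$. In Theorem~\ref{thm:cyclic} we conclude that, for $d \geq 3$ and large $n$, no cyclic configuration is a minimizer.

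Our approach is to control the size of all regular triangulations at once. Edelsbrunner, Preparata and West \cite{epw} asked how small the largest triangulation of $n$ points in general position can be. Brass \cite{brass} gave the upper bound $O(n^{5/3})$ for $d = 3$, with analogues in higher dimensions, and a lower bound of $dn + \Omega(\log n)$ appears in \cite{afhhu}. We show that the largest regular triangulation of a random configuration is within a power of $\log\log n$ of linear size. Unlike the Delaunay triangulation of random points in a ball \cite{dwyer}, it is superlinear for $d \geq 4$, and we find its exact order for even $d$. In odd dimensions our bounds on the size differ by a factor of $\log\log n$. We do not treat non-regular triangulations, and we do not determine the minimizing configurations.

\section{Background and notation}

We collect here the facts on triangulations and convex sets that will be needed, referring to \cite{gkz, drs} for the general theory. The dimension $d \geq 3$ is fixed and $n$ is assumed to be large. The letters $c$ and $C$ denote positive constants which depend only on $d$ and may change from line to line. Numbered and implied constants also depend only on $d$. A \textbf{configuration} is a set $A$ of $n$ points in $\R^d$ with no $d+1$ on a hyperplane. Two examples will concern us.

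\begin{example} \label{ex:cyclic}
A configuration $\{a_1, \ldots, a_n\}$ is \textbf{cyclic} if the matrix with rows $(1, a_{i_0}), \ldots, (1, a_{i_d})$ has positive determinant whenever $i_0 < \cdots < i_d$. Any $n$ points on the moment curve $(t, t^2, \ldots, t^d)$ form such a configuration.
\end{example}

\begin{example} \label{ex:random}
Let $Q \subset \R^d$ be a convex body. Throughout the paper, $X$ denotes a set of $n$ independent uniformly distributed points of $Q$. Almost surely it is a configuration. We say an event holds \textbf{with high probability} if its probability tends to $1$ as $n \to \infty$.
\end{example}

\subsection{Regular triangulations}
By a simplex of $A$ we mean a subset $\sigma$ with $d+1$ elements. Given heights $\eta \in \R^A$, write $\ell_\sigma$ for the affine function which agrees with $\eta$ on $\sigma$. We call $\eta$ generic if $\ell_\sigma(a) \neq \eta(a)$ whenever $a \notin \sigma$. In this case
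\[
T_\eta = \{ \sigma : \ell_\sigma(a) < \eta(a) \text{ for all } a \in A \setminus \sigma \}
\]
is the set of maximal simplices of a triangulation of $\conv A$, which need not use every point of $A$. Such triangulations are called \textbf{regular}, or coherent. We write $\reg(A)$ for their number and $\size(A)$ for the largest value of $|T_\eta|$.

The closure of $\{\eta : T_\eta = T\}$ is a polyhedral cone, cut out by one inequality for each interior $(d-1)$-face of $T$ and one for each unused point. These are the maximal cones of the normal fan of the \textbf{secondary polytope} $\Sigma(A)$, which therefore has $\reg(A)$ vertices \cite[Chapter~5]{drs}. The next lemma is Seidel's argument for the asymptotic upper bound theorem \cite{seidel}.

\begin{lemma} \label{lem:seidel}
Let $s = \lceil d/2 \rceil$. Then $|T_\eta|$ is at most twice the number of $s$-element sets which are contained in a simplex of $T_\eta$.
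\end{lemma}

\begin{proof}
The affine functions $\ell$ with $\ell \leq \eta$ on $A$ form a simple $(d+1)$-dimensional polyhedron whose vertices are the $\ell_\sigma$ with $\sigma \in T_\eta$. Choose a linear functional which is not constant on any edge. At each vertex there are $d+1-s$ edges along which it increases, or $d+1-s$ along which it decreases. They span a face defined by $s$ elements of $\sigma$, and $\ell_\sigma$ is the unique minimum or the unique maximum on this face.
\end{proof}

\subsection{Convex sets}
All convex sets will be compact. By John's theorem, for each convex body $K$ there are a point $x$ and an ellipsoid $E$ centered at the origin with $x + E \subset K \subset x + dE$. We record two standard consequences.

\begin{lemma} \label{lem:net}
There are integers $C_0, C_1 \geq 2$ with the following property. If $K$ is convex, $\vol K \leq V$ and $0 < v \leq V/2$, then there is a family $\mathcal{N}(K, v)$ of at most $(V/v)^{C_1}$ convex subsets of $K$, each of volume at most $C_0 v$, such that every convex subset of $K$ of volume at most $v$ lies in one of them.
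\end{lemma}

\begin{proof}
If $\vol K \leq v$, take $\{K\}$. Otherwise put $\varepsilon = v/\vol K$ and apply an affine map so that $d^{-1}B \subset K \subset B$, where $B$ is the unit ball. A subset as in the statement now has volume $O(\varepsilon)$. By John's theorem it lies in a possibly degenerate rectangular box $R \subset CB$ of volume $O(\varepsilon)$. Among all such boxes we can choose $(C/\varepsilon)^{C}$ so that each $R$ is within Hausdorff distance $\varepsilon$ of a chosen $R'$. Then $R \subset R' + \varepsilon B$, and this set has volume $O(\varepsilon)$. The sets $K \cap (R' + \varepsilon B)$ form the required family.
\end{proof}

We fix the families $\mathcal{N}(K,v)$ once and for all.

\begin{lemma} \label{lem:overlap}
Let $K'$ be convex with $\vol K' \leq V$ and let $0 < v \leq V$. There is a set of volume at most $C (V/v)^d V$ which contains every convex $K$ with $\vol K \leq V$ and $\vol (K \cap K') \geq v$.
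\end{lemma}

\begin{proof}
The set $K \cap K'$ contains a simplex of volume at least $cv$. Replacing one of its vertices by $x \in K$ gives a simplex inside $K$, so the barycentric coordinates of $x$ are at most $V/(cv)$ in absolute value. Hence $K \subset K' + \frac{dV}{cv}(K' - K')$. John's theorem for $K'$ bounds the volume of this set.
\end{proof}

\section{Towers of convex sets} \label{sec:towers}

In this section we scale $Q$ to have volume $n$, so that the expected number of points of $X$ in a subset of $Q$ equals its volume. Put $\lambda = (4d+4)^d$ and $C_2 = C_0 \lambda^2$, and let $J$ be the least integer with $\lambda^J \geq n$.

\begin{definition} \label{def:tower}
A \textbf{tower} is a rooted tree whose nodes are labeled by convex sets. The root has level $J$ and label $Q$, the children of a node of level $j$ have level $j-1$, and all levels are non-negative. Identifying nodes with their labels, we require that
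\begin{enumerate}
\item each node other than the root is contained in its parent,
\item each node of level $j$ has volume at most $\lambda^j$,
\item the nodes of level $j$ have pairwise disjoint subsets, called \textbf{cores}, of volume at least $\lambda^j / C_2$.
\end{enumerate}
A tower \textbf{carries} a triangulation $T$ if, for each $0 \leq j \leq J$, all but at most $C_2 n/\lambda^j$ simplices of $T$ lie in a node of level $j$.
\end{definition}

By (3), there are at most $C_2 n/\lambda^j$ nodes of level $j$. To build towers, let $T$ be a regular triangulation of a configuration in $Q$. The convex function $g = \max_{\sigma \in T} \ell_\sigma$ equals $\ell_\sigma$ on $\conv \sigma$. For $\sigma \in T$ and $t \geq 0$ we define the \textbf{section}
\[
S(\sigma, t) = \{ x \in Q : g(x) \leq \ell_\sigma(x) + t \}.
\]
The following is a variant of the economic cap covering of B\'ar\'any and Larman \cite{bl} and of the covering lemmas for sections in \cite{cg}. Cap coverings are used to count faces in \cite{afm}, among other places.

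\begin{lemma} \label{lem:cover}
For $0 < v < n$ there is a finite family of sections of volume at most $\lambda v$, having pairwise disjoint subsets of volume at least $v/\lambda$, such that every section of volume at most $v$ lies in a member of the family.
\end{lemma}

\begin{proof}
For $a \geq 1$, the homothety of ratio $1/a$ about a point of $\conv \sigma$ maps $S(\sigma, at)$ into $S(\sigma, t)$. Thus
\begin{align} \label{eq:doubling}
\vol S(\sigma, at) \leq a^d \vol S(\sigma, t),
\end{align}
and $\vol S(\sigma, t)$ is continuous in $t \geq 0$. For each $\sigma$ with $\vol S(\sigma, 0) \leq v$, let $t_\sigma$ be the largest $t$ for which this volume equals $v$. Let $x_\sigma + E_\sigma$ be a John ellipsoid of $S(\sigma, t_\sigma)$. The set $O_\sigma = x_\sigma + \frac12 E_\sigma$ has volume at least $v/(2d)^d \geq v/\lambda$.

Suppose that $t_\tau \leq t_\sigma = t$ and $x \in O_\sigma \cap O_\tau$. For $y \in S(\tau, t_\tau)$, the point $x' = x - (y-x)/(2d+1)$ lies in $x_\tau + E_\tau$. The affine function $f = \ell_\tau - \ell_\sigma$ satisfies
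\[
f(x) \leq g(x) - \ell_\sigma(x) \leq t, \qquad f(x') \geq \ell_\tau(x') - g(x') \geq -t.
\]
Hence $f(y) = f(x) + (2d+1)(f(x) - f(x')) \leq (4d+3)t$, and so $g(y) - \ell_\sigma(y) \leq (4d+4)t$. We have shown that $S(\tau, t_\tau) \subset S(\sigma, (4d+4) t_\sigma)$.

Now run through these simplices in order of decreasing $t_\sigma$, selecting $\sigma$ whenever $O_\sigma$ is disjoint from the sets selected before. By \eqref{eq:doubling}, the sections $S(\sigma, (4d+4)t_\sigma)$ of the selected simplices have the required properties.
\end{proof}

\begin{proposition} \label{prop:towers}
There is a collection of at most $e^{Cn}$ towers such that every regular triangulation of a configuration in $Q$ is carried by one of them.
\end{proposition}

\begin{proof}
Put $v_j = \lambda^{j-1}/C_0$. For $0 \leq j < J$ let $\mathcal{F}_j$ be the family given by Lemma~\ref{lem:cover} for $v = v_j$, and let $\mathcal{F}_J = \{Q\}$. For $j<J$, a member of $\mathcal{F}_j$ has volume at most $v_{j+1}$, so it lies in a member of $\mathcal{F}_{j+1}$, which we take as its parent. Label this tree from the root down: if the parent of $S \in \mathcal{F}_j$ has label $K$, label $S$ by a member of $\mathcal{N}(K, v_{j+1})$ containing it. The result is a tower.

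The sets $S(\sigma, 0)$ have disjoint interiors, so at most $n/v_j$ of them have volume greater than $v_j$. All other simplices lie in a node of level $j$, and thus the tower carries $T$. Finally, the tree has $O(n)$ nodes, there are at most $4^N$ rooted trees with $N$ nodes, and each label has at most $(C_0\lambda)^{C_1}$ possibilities once the label of the parent is known.
\end{proof}

We next bound the number of small subsets of $X$ lying in the nodes of a given level. The difficulty is that the tower may depend on $X$, and that one point may belong to many nodes. We will descend through $O(\log\log n)$ scales, setting aside a bounded number of points per node at each of them.

\begin{proposition} \label{prop:subsets}
Let $1 \leq j \leq J/(2d+2)$ be an integer with $V = \lambda^j \geq C_0^2$. With probability at least $1 - 1/n$, both of the following hold.
\begin{enumerate}
\item Every convex set of volume at most $V$ contains at most $V (\log n)^C$ points of $X$.
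\item For every tower and every $1 \leq s \leq d+1$, at most $Cn(V + \log\log n)^{s-1}$ subsets of $X$ with $s$ elements lie in a node of level $j$.
\end{enumerate}
\end{proposition}

\begin{proof}
Put $D = 2d+2$ and let $L \geq 1$ be the largest integer with $D^L j \leq J$, so that $L = O(\log\log n)$. Let $j_i = D^i j$ for $0 \leq i < L$, let $j_L = J$, and write $V_i = \lambda^{j_i}$. Then $V_0 = V$ and
\[
V_i^D \leq V_{i+1} \leq V_i^{D^2}.
\]
We use the parameters
\[
\beta = C_1(D^2 + 2), \quad m = 2D^2 + 1, \quad b = 2\beta(m+1), \quad h = (8C_0 + 2\beta)V.
\]
A \textbf{$0$-cluster} is any set of $h$ points. For $i<L$, an \textbf{$(i+1)$-cluster} is either
\begin{enumerate}
\item[(a)] a disjoint union of $m$ sets, each of which is an $i$-cluster with convex hull of volume at most $V_i$, or
\item[(b)] a set of $b$ points with convex hull of volume at most $1/V_i$.
\end{enumerate}
By induction on $i$,
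\begin{align} \label{eq:crowd}
\text{any $m^i h$ points in a convex set of volume at most $V$ form an $i$-cluster.}
\end{align}

Let $\mu_i$ be the supremum, over convex $K \subset Q$ with $\vol K \leq C_0 V_i$, of the expected number of $i$-clusters in $X \cap K$. We claim that $\mu_i \leq V_i^{-2\beta}$. First,
\[
\mu_0 \leq (C_0 V)^h/h! \leq (e C_0 V/h)^h \leq e^{-h} \leq V^{-2\beta}.
\]
If $\vol K \leq C_0 V_{i+1}$, then $\mathcal{N}(K, V_i)$ and $\mathcal{N}(K, 1/V_i)$ have at most $V_i^\beta$ members each. In particular, the expected number of $i$-clusters in $X \cap K$ with hull of volume at most $V_i$ is at most $V_i^\beta \mu_i$. Since disjoint sets of sample points are independent, counting the two types of clusters gives
\[
\mu_{i+1} \leq (V_i^\beta \mu_i)^m + V_i^\beta (C_0/V_i)^b \leq 2V_i^{-\beta m} \leq V_{i+1}^{-2\beta},
\]
where we used $C_0/V_i \leq V_i^{-1/2}$. This proves the claim. As $V_L \geq n$, with probability at least $1 - 1/n$ the set $X$ contains no $L$-cluster. We assume this from now on, and the rest of the proof is deterministic. Statement (1) follows at once from \eqref{eq:crowd}.

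Fix a tower and call its nodes of level $j_i$ the $i$-nodes. We will declare some $i$-nodes $K$ to be good, and give each of these a set $Z(K) \subset X$ such that
\begin{align} \label{eq:good}
(X \cap K) \setminus Z(K) \text{ contains no $i$-cluster.}
\end{align}
The root is good, with $Z(Q) = \emptyset$. Let $K'$ be a good $(i+1)$-node and put $Y = (X \cap K') \setminus Z(K')$. Choose a maximal collection of disjoint $i$-clusters $G_\alpha \subset Y$, each lying in some $i$-node $K_\alpha$ below $K'$. There are fewer than $m$ of them, since $Y$ has no $(i+1)$-cluster of type (a). An $i$-node $K$ below $K'$ is declared good if $\vol(K \cap K_\alpha) \leq 1/V_i$ for all $\alpha$, and bad otherwise. For good $K$ we put
\[
Z(K) = Z(K') \cup \bigcup_\alpha (K \cap G_\alpha).
\]
Then \eqref{eq:good} holds by maximality. Since $Y$ has no $(i+1)$-cluster of type (b), each $K \cap G_\alpha$ has fewer than $b$ points. Thus $|Z(K) \setminus Z(K')| \leq mb$, and every $Z(K)$ has at most $z = mbL$ points.

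By Lemma~\ref{lem:overlap}, the bad $i$-nodes below $K'$ lie in a set of volume at most $CV_i^{2d+1} \leq CV_{i+1}/V_i$. There are at most $C_2 n/V_{i+1}$ choices of $K'$, so the union of all bad $i$-nodes has volume at most $Cn/V_i$. Comparing volumes of cores, we find that at most $Cn/(VV_i)$ of the $0$-nodes are equal to or below a bad $i$-node.

For a $0$-node $S$, let $K(S)$ be the lowest good node on the path from $S$ to the root. The number of $S$ for which $K(S)$ is an $i$-node is at most $Cn/V$ if $i = 0$, and at most $Cn/(VV_{i-1})$ if $i \geq 1$. By \eqref{eq:crowd} and \eqref{eq:good}, such an $S$ contains fewer than $m^i h$ points of $X \setminus Z(K(S))$. So the number of $s$-element subsets of $X$ which lie in some $S$ but not in $Z(K(S))$ is at most
\[
\frac{Cn}{V}\, h (h+z)^{s-1} \Big( 1 + \sum_{i = 1}^{L} \frac{m^{is}}{V_{i-1}} \Big) \leq Cn(V + \log\log n)^{s-1}.
\]
Here the sum is bounded because $V_i \geq 2^{2^i}$. Each remaining subset is contained in $Z(K)$ for some good $K$. If $K$ is as high as possible, the subset contains one of the at most $mb$ points added at $K$. The tower has $O(n)$ nodes, so there are at most $Cnz^{s-1}$ such subsets.
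\end{proof}

To pass from simplices to triangulations, we combine the container algorithm of Kleitman and Winston \cite{kw} with a hyperplane arrangement. We will use the estimate $\sum_{i \leq N} \binom{M}{i} \leq (eM/N)^N$ for $1 \leq N \leq M$.

\begin{lemma} \label{lem:count}
Let $\mathcal{F}$ be a set of at most $M$ simplices of a configuration $A$, where $M \geq n$. At most $(eM/n)^{3n}$ regular triangulations of $A$ are contained in $\mathcal{F}$.
\end{lemma}

\begin{proof}
Order $\mathcal{F}$, and call two distinct simplices adjacent if their convex hulls have a common interior point. Given $T \subset \mathcal{F}$, begin with $\mathcal{P} = \emptyset$ and $\mathcal{R} = \mathcal{F}$. As long as some element of $\mathcal{R}$ has at least $M/n$ neighbors in $\mathcal{R}$, remove the first such element $\sigma$ from $\mathcal{R}$. If $\sigma \in T$, also add it to $\mathcal{P}$ and remove its neighbors from $\mathcal{R}$. At the end $|\mathcal{P}| \leq n$ and $\mathcal{P} \subset T \subset \mathcal{P} \cup \mathcal{R}$. Running the procedure with $\mathcal{P}$ in place of $T$ gives the same result, so $\mathcal{P}$ determines $\mathcal{R}$. There are at most $(eM/n)^n$ possibilities for $\mathcal{P}$, and we fix one.

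There are at most $M^2/n$ adjacent pairs $\sigma, \tau$ in $\mathcal{R}$. For each, choose a common interior point $x$ and regard $\ell_\sigma(x) - \ell_\tau(x)$ as a nonzero linear function of $\eta \in \R^A$. It is negative if $\sigma \in T_\eta$, since then $\ell_\sigma \leq \ell_\tau$ on $\tau$ with at least one strict inequality. Likewise it is positive if $\tau \in T_\eta$.

Suppose $T \neq T'$ both yield $\mathcal{P}$. Any $\sigma \in T \setminus T'$ is adjacent to some $\tau \in T' \setminus T$, and both lie in $\mathcal{R}$. Hence the heights inducing $T$ are separated from those inducing $T'$ by the zero set of one of our linear functions. These hyperplanes cut $\R^A$ into at most $(eM^2/n^2)^n$ regions, and the lemma follows.
\end{proof}

\begin{theorem} \label{thm:upper}
Let $d \geq 3$. With probability at least $1 - 2/n$ we have
\[
\size(X) \leq Cn(\log\log n)^{\lceil d/2 \rceil - 1},
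\]
and $\Sigma(X)$ has at most $(\log\log n)^{Cn}$ faces.
\end{theorem}

\begin{proof}
Apply Proposition~\ref{prop:subsets} with the least admissible $j$, which is a constant, and with $s = \lceil d/2 \rceil$. A regular triangulation is carried by a tower, so all but $O(n)$ of its simplices lie in nodes of level $j$. Lemma~\ref{lem:seidel} now gives the bound on $\size(X)$.

Apply the proposition again, with $\log\log n \leq \lambda^j < \lambda \log\log n$, and fix one of the towers from Proposition~\ref{prop:towers}. For a triangulation $T$ carried by this tower, let $T^+$ be the set of its simplices which lie in no node of level $j$. We first count the possibilities for $T^+$. Sort its elements by the least $i > j$ for which they lie in a node of level $i$. At most $Cn/\lambda^i$ of them receive the value $i$. A node of level $i$ can be cut by parallel hyperplanes into $\lambda^{i-j}$ pieces of volume at most $\lambda^j$, so it contains at most $\lambda^i (\log n)^C$ points of $X$. The simplices with value $i$ are therefore chosen from a list of length at most
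\[
\frac{Cn}{\lambda^i} \big( \lambda^i (\log n)^C \big)^{d+1}.
\]
It follows that the number of possible sets $T^+$ is at most
\[
\prod_{j < i \leq J} \exp \Big( \frac{Cn}{\lambda^i} (i + \log\log n) \Big) \leq e^{Cn}.
\]

Once the tower and $T^+$ are fixed, the case $s = d+1$ of Proposition~\ref{prop:subsets} confines $T$ to a set of at most $Cn(\log\log n)^d$ simplices. By Lemma~\ref{lem:count}, we obtain $\reg(X) \leq (\log\log n)^{Cn}$.

Finally, each maximal cone of the normal fan of $\Sigma(X)$ is cut out by at most $N = (d+1)\size(X) + n$ inequalities. Each of its faces is obtained by turning at most $n$ of these into equalities. So it has at most $(eN/n)^n \leq (\log\log n)^{Cn}$ faces, which completes the proof.
\end{proof}

\section{Trees of frames} \label{sec:frames}

We now show that for $d \geq 4$ the iterated logarithms in Theorem~\ref{thm:upper} cannot be removed. As in \cite{pps}, we produce many triangulations by sliding the height of a point through many thresholds. The next lemma does this for many points independently.

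\begin{lemma} \label{lem:switch}
Let $A$ be a configuration, $\eta \in \R^A$ and $W \subset A$. Suppose that for each $q \in W$ there is a set $\mathcal{S}_q$ of $N$ simplices, all disjoint from $W$, such that every $\sigma \in \mathcal{S}_q$ satisfies
\[
\ell_\sigma(q) > \eta(q) \quad \text{and} \quad \ell_\sigma(a) < \eta(a) \text{ for all } a \in A \setminus (\sigma \cup \{q\}).
\]
Then $\reg(A) \geq (N+1)^{|W|}$ and $\size(A) \geq N|W|$.
\end{lemma}

\begin{proof}
The hypotheses are open conditions on $\eta$, and they force the sets $\mathcal{S}_q$ to be disjoint. The barycentric coordinates of $q$ with respect to $\sigma \in \mathcal{S}_q$ are nonzero. So after perturbing $\eta$ we may assume that, for each $q$, the numbers $\ell_\sigma(q)$ with $\sigma \in \mathcal{S}_q$ are distinct.

Now raise the heights of the points of $W$. This changes none of these $\ell_\sigma$, and $\sigma \in \mathcal{S}_q$ satisfies the inequalities defining $T_\eta$ exactly when $\eta(q)$ has passed $\ell_\sigma(q)$. After a last perturbation making $\eta$ generic, we obtain any prescribed values $|T_\eta \cap \mathcal{S}_q| \in \{0, \ldots, N\}$ for $q \in W$.
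\end{proof}

For the rest of this section let $d \geq 4$ and $r = d-3$, and write points as $q = (x_q, w_q) \in \R^r \times \R^3$. By John's theorem we may assume that $[0,1]^d \subset Q$ and $\vol Q \leq C$. The plan is to find about $n$ thin cones in $\R^3$, each having about $\log\log n$ points of $X$ whose projections are very close to its apex, as measured in its own coordinates. These points are collected one scale at a time. This resembles the argument of Solan, Solomon and Weiss \cite{ssw}, who find a single convex set of volume $\varepsilon$ containing $\Omega(\log\log(1/\varepsilon))$ points of an $\varepsilon$-net.

\begin{definition}
A \textbf{frame} is an ordered basis $P = (e_0, e_1, e_2)$ of $\R^3$ in which each vector has non-negative entries with sum $1$. We write $\xi_0^P, \xi_1^P, \xi_2^P$ for the dual basis and $\Delta_P = \conv\{0, e_0, e_1, e_2\}$. For vectors $w$ and linear functions $u$ we use the dual norms
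\[
\|w\|_P = \sum_a |\xi_a^P(w)|, \qquad \|u\|_P = \max_a |u(e_a)|.
\]
\end{definition}

Put $k = \lfloor \frac{1}{10} \log\log n \rfloor$, with natural logarithms, and $\rho = k^{-3d^2}$. For $1 \leq i \leq k$ let
\[
t_i = i/k, \qquad M_i = 2^{\lfloor 50^{1-i} \log_2 n \rfloor}, \qquad m_i = M_i/M_{i+1},
\]
where $M_{k+1} = 1$. Then $n/2 < M_1 \leq n$ and $M_i \geq M_{i+1}^{50}$. Moreover $M_k \geq e^{\sqrt{\log n}}$, which exceeds any fixed power of $\log n$. Write $\gamma(t) = (t, \ldots, t^r)$. Split the sample $X$ into parts $X_1, \ldots, X_k$ of size $\lfloor n/(2k) \rfloor$ and a remainder $X_{k+1}$.

We build a tree of frames whose root, of depth $1$, is the standard basis. Given a frame $P = (e_0, e_1, e_2)$ of depth $i \leq k$, let $y_P = (x_P, w_P)$ be the first point of $X_i$ for which
\begin{align} \label{eq:near}
\begin{gathered}
x_P \in [0,1]^r, \qquad \|x_P - \gamma(t_i)\|_\infty \leq \rho, \\
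\xi_0^P(w_P) \in [M_i^{-1/5}, 2M_i^{-1/5}], \qquad \xi_1^P(w_P),\, \xi_2^P(w_P) \in [M_i^{-3/10}, 2M_i^{-3/10}].
\end{gathered}
\end{align}
If there is no such point, the construction fails. Otherwise put
\[
e' = w_P/\|w_P\|_P, \qquad f_j = (1 - j/m_i) e_1 + (j/m_i) e_2.
\]
The children of $P$ are the frames $P_j = (e', f_{j-1}, f_j)$ for $1 \leq j \leq m_i$. Their tetrahedra lie in $\Delta_P$ and have disjoint interiors.

The $M_1$ frames of depth $k+1$ are the leaves. A leaf $\Lambda$ is \textbf{occupied} if $X_{k+1}$ has points $p_0, p_1, p_2, p_*$ in $[0,1]^r \times \Delta_\Lambda$ with
\[
\xi_a^\Lambda(w_{p_a}) \in [0.6, 0.7] \quad \text{for } a = 0,1,2,
\]
and with all other values of $\xi_0^\Lambda, \xi_1^\Lambda, \xi_2^\Lambda$ at these four points in $[0.1, 0.15]$.

\begin{proposition} \label{prop:tree}
With high probability, the construction does not fail and at least $cn$ leaves are occupied.
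\end{proposition}

\begin{proof}
We have $\vol \Delta_{P_j} = \xi_0^P(e') \vol \Delta_P / m_i$ and $\xi_0^P(e') \geq 1 - 4M_i^{-1/10}$. Hence every frame $P$ of depth $i \leq k+1$ has $\vol \Delta_P \geq M_i/(12n)$. For $i \leq k$, the region \eqref{eq:near} therefore has volume at least $c\rho^r M_i^{1/5}/n$. It depends only on $X_1, \ldots, X_{i-1}$, so $X_i$ misses it with probability at most $\exp(-c\rho^r M_k^{1/5}/k) \leq n^{-2}$. There are at most $2n$ frames, which gives the first claim.

Now condition on the tree. For each leaf, the four regions which must contain a point are disjoint and have volume at least $c/n$. Splitting $X_{k+1}$ into four nearly equal parts shows that the leaf is occupied with probability at least $c$. Moving one point of $X_{k+1}$ changes the number of occupied leaves by at most $1$, so the second claim follows from the bounded differences inequality \cite{mcdiarmid}.
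\end{proof}

Assume that this event holds, and fix points $p_0, p_1, p_2, p_*$ for each occupied leaf. We call these points and the points $y_P$ \textbf{chosen}, and write $H(q)$ for the frame at which $q$ was chosen.

Next we attach a linear function $u_P$ on $\R^3$ to each frame, starting with $0$ at the root. For $P$ of depth $i \leq k$ and $0 \leq l \leq m_i$, let $\varphi_l$ be the linear function with $\varphi_l(e') = 0$ and $\varphi_l(f_j) = j - l$ for all $j$. We define
\begin{align} \label{eq:u}
u_{P_j} = u_P + M_i^3 (\varphi_1 + \cdots + \varphi_{j-1}).
\end{align}

\begin{lemma} \label{lem:separate}
Let $\Lambda$ be a leaf, $u$ a linear function with $\|u - u_\Lambda\|_\Lambda \leq k$, and $q$ a chosen point. Put $\delta = u_{H(q)}(w_q) - u(w_q)$.
\begin{enumerate}
\item If $H(q)$ is a proper ancestor of $\Lambda$, then $|\delta| \leq \rho$.
\item If $H(q)$ is neither $\Lambda$ nor an ancestor of $\Lambda$, then $\delta \geq M_k$.
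\end{enumerate}
\end{lemma}

\begin{proof}
Let $P$ have depth $i \leq k$. Since $e_1 = jf_{j-1} - (j-1)f_j$, we have $\|e_1\|_{P_j} \leq 2m_i$, and the same holds for $e_2$ by symmetry. As $\xi_0^P(e') \geq 3/4$, we also get $\|e_0\|_{P_j} \leq \frac43 (1 + m_i/2) \leq 2m_i$. Thus, for all vectors $w$ and linear functions $v$,
\begin{align} \label{eq:norms}
\|w\|_{P_j} \leq 2m_i \|w\|_P, \qquad \|v\|_P \leq 2m_i \|v\|_{P_j}.
\end{align}
Observe that $\varphi_{j-1} = \xi_2^{P_j}$ and $\varphi_j = -\xi_1^{P_j}$. Hence $\|\varphi_l\|_P \leq 2m_i$ and $\|u_{P_j} - u_P\|_P \leq 2M_i^5$.

We claim that if $F$ has depth $i+1 \geq 2$ and lies on the path from $\Lambda$ to the root, then
\begin{align} \label{eq:drift}
\|u - u_F\|_F \leq 4M_i^{1/10}.
\end{align}
For $i = k$ this follows from the hypothesis. If it holds for $F$ and $i \geq 2$, then the parent $P$ of $F$ satisfies
\[
\|u - u_P\|_P \leq 8m_i M_i^{1/10} + 2M_i^5 \leq 4M_i^5 \leq 4M_{i-1}^{1/10},
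\]
proving the claim. Note that \eqref{eq:drift} also holds with $u_H$ in place of $u$ whenever $H$ is equal to or below $F$. Indeed, $u_H$ is the function of the leaf reached from $H$ by always taking the first child.

For (1), let $P = H(q)$ have depth $i$ and let $F$ be its child on the path to $\Lambda$. Since $w_P$ is a multiple of $e'$, we have $u_F(w_P) = u_P(w_P)$ and $\|w_P\|_F = \|w_P\|_P \leq 6M_i^{-1/5}$. By \eqref{eq:drift}, $|\delta| \leq 24M_i^{-1/10} \leq \rho$.

For (2), we first observe that if $F$ has depth $l$ and lies on the path from $H(q)$ to the root, then
\begin{align} \label{eq:deep}
w_q \in \Delta_F \quad \text{and} \quad \xi_1^F(w_q),\, \xi_2^F(w_q) \geq \frac{1}{10M_l}.
\end{align}
This holds for $F = H(q)$ by the choice of $q$. It passes from $P_j$ to its parent $P$ of depth $i$ because $\xi_1^P(f_{j-1}) \geq 1/m_i$ and $\xi_2^P(f_j) \geq 1/m_i$.

Now let $P$, of depth $i$, be the lowest common ancestor of $H(q)$ and $\Lambda$. Its children $F = P_j$ and $F' = P_{j'}$ on the paths to $H(q)$ and $\Lambda$ are distinct. On $\Delta_F$ we have $\varphi_l \geq 0$ for $l < j$ and $\varphi_l \leq 0$ for $l \geq j$. So by \eqref{eq:u}, the number $(u_F - u_{F'})(w_q)$ is $M_i^3$ times a sum of non-negative terms, one of which is $\xi_1^F(w_q)$ or $\xi_2^F(w_q)$. Also $\|w_q\|_F \leq 1$, and $\|w_q\|_{F'} \leq 2m_i$ by \eqref{eq:norms}. Using \eqref{eq:drift} and \eqref{eq:deep}, we conclude that
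\begin{align*}
\delta &= (u_F - u_{F'})(w_q) + (u_{H(q)} - u_F)(w_q) - (u - u_{F'})(w_q) \\
&\geq \frac{M_i^3}{10M_{i+1}} - 4M_i^{1/10}(1 + 2m_i) \geq \frac{M_i^2}{10} - 12M_i^{11/10} \geq M_k. \qedhere
\end{align*}
\end{proof}

We can now prove our main result.

\begin{theorem} \label{thm:main}
Let $d \geq 4$ and let $X$ consist of $n$ independent uniform points of a convex body in $\R^d$. With high probability,
\[
(\log\log n)^{cn} \leq \reg(X) \leq (\log\log n)^{Cn}
\]
and
\[
cn(\log\log n)^{\lfloor d/2 \rfloor - 1} \leq \size(X) \leq Cn(\log\log n)^{\lceil d/2 \rceil - 1}.
\]
\end{theorem}

\begin{proof}
The upper bounds were proved in Theorem~\ref{thm:upper}. For the lower bounds, we give a chosen point $q$ the height
\[
\eta(q) = u_{H(q)}(w_q) + \begin{cases} t_i^{r+1} & \text{if } q = y_P \text{ with $P$ of depth } i, \\ 0 & \text{if $q$ is one of the points } p_0, p_1, p_2 \text{ of a leaf}, \\ -k & \text{if $q$ is the point } p_* \text{ of a leaf}. \end{cases}
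\]

Call a set $I \subset \{1, \ldots, k\}$ with $r+1$ elements admissible if $\pi_I(t) = \prod_{l \in I} (t - t_l)$ is positive at $t_i$ for every $i \notin I$. These values are then at least $k^{-(r+1)}$. Any disjoint union of $\lfloor (r+1)/2 \rfloor$ pairs of consecutive integers, together with $\{1\}$ when $r+1$ is odd, is admissible. So the number $N$ of admissible sets is at least $ck^{\lfloor d/2 \rfloor - 1}$.

Fix an occupied leaf $\Lambda$ with points $p_0, p_1, p_2, p_*$, and let $y_i$ be the point chosen at its ancestor of depth $i$. For admissible $I$, consider the simplex
\[
\sigma = \{ y_l : l \in I \} \cup \{p_0, p_1, p_2\}.
\]
We first approximate $\ell_\sigma$. Let $\alpha$ be the affine function on $\R^r$ with $\alpha(\gamma(t)) = t^{r+1} - \pi_I(t)$. Its coefficients are $O(1)$. The matrix $(\xi_b^\Lambda(w_{p_a}))_{a,b}$ is diagonally dominant with margin $0.3$, so its inverse is bounded. Hence there is a linear function $v$ with $\|v\|_\Lambda = O(1)$ such that
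\[
\ell(x, w) = u_\Lambda(w) + v(w) + \alpha(x)
\]
agrees with $\eta$ at $p_0, p_1, p_2$. By \eqref{eq:near} and Lemma~\ref{lem:separate}(1),
\begin{align} \label{eq:slack}
\eta(y_i) - \ell(y_i) = \pi_I(t_i) + O(\rho) \quad \text{for } 1 \leq i \leq k.
\end{align}

Applying Lemma~\ref{lem:separate}(1) to $u_\Lambda$ and to $u_\Lambda + \xi_a^\Lambda$ gives $|\xi_a^\Lambda(w_{y_i})| \leq 2\rho$. Consider the matrix with rows
\[
\big( 1,\ x_q,\ \xi_0^\Lambda(w_q),\ \xi_1^\Lambda(w_q),\ \xi_2^\Lambda(w_q) \big), \qquad q \in \sigma.
\]
Its entries are bounded, and it is within $O(\rho)$ of a block triangular matrix whose diagonal blocks are the Vandermonde matrix of $(t_l)_{l \in I}$ and the $3 \times 3$ matrix above. Its determinant is therefore at least $ck^{-d^2}$ in absolute value. By \eqref{eq:slack}, $\ell_\sigma - \ell$ is $O(\rho)$ on $\sigma$. Cramer's rule then shows that its coefficients in the coordinates $(1, x, \xi^\Lambda)$ are $O(\rho k^{d^2}) = O(k^{-2d^2})$. In particular,
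\[
\ell_\sigma(x, w) = u(w) + \alpha'(x),
\]
where $\|u - u_\Lambda\|_\Lambda = O(1)$ and $\alpha' = O(1)$ on $[0,1]^r$.

We can now compare $\ell_\sigma$ with $\eta$ at the chosen points outside $\sigma$. For $i \notin I$, equation~\eqref{eq:slack} gives
\[
\eta(y_i) - \ell_\sigma(y_i) \geq k^{-(r+1)} - O(k^{-2d^2}) > 0.
\]
If $H(q)$ is neither $\Lambda$ nor an ancestor of $\Lambda$, then Lemma~\ref{lem:separate}(2) gives
\[
\eta(q) - \ell_\sigma(q) \geq M_k - k - O(1) > 0.
\]
The only chosen point left is $p_*$, where $\eta(p_*) - \ell_\sigma(p_*) = -k + O(1) < 0$.

Give each point of $X$ which was not chosen a height above all of the finitely many functions $\ell_\sigma$ just constructed. Then Lemma~\ref{lem:switch} applies, with $W$ the set of points $p_*$ of the occupied leaves. Since $|W| \geq cn$ and $N \geq ck^{\lfloor d/2 \rfloor - 1} \geq ck$, both lower bounds follow.
\end{proof}

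\begin{example}
For $n$ random points in a $4$-dimensional cube, the largest regular triangulation has $\Theta(n \log\log n)$ simplices with high probability. The simplices constructed above are the joins of a triangle $p_0p_1p_2$ with the edges of a path $y_1, \ldots, y_k$.
\end{example}

\section{Cyclic polytopes are not minimizers} \label{sec:cyclic}

We finish by applying Theorem~\ref{thm:upper} to the question from \cite{fs}. The number of regular triangulations of a cyclic polytope depends on its realization, and the lower bound in \cite{pps} concerns particular realizations. Lemma~\ref{lem:switch} gives a weaker bound which holds for all of the configurations in Example~\ref{ex:cyclic}.

\begin{lemma} \label{lem:cyclic}
For $d \geq 3$ and $n$ large in terms of $d$, every cyclic configuration $A$ of $n$ points in $\R^d$ has $\reg(A) \geq n^{n/5}$.
\end{lemma}

\begin{proof}
Put $\eta(a_i) = R^i$. For large $R$, expansion along the last column shows that any $d+2$ of the rows $(1, a_i, \eta(a_i))$, taken in increasing order, have positive determinant. Thus for a simplex $\sigma$ and $a_i \notin \sigma$, the difference $\eta(a_i) - \ell_\sigma(a_i)$ is positive if an even number of elements of $\sigma$ have index greater than $i$, and is negative otherwise.

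Let $m = \lfloor n/4 \rfloor$ and $W = \{a_{2i+1} : 1 \leq i \leq m\}$. For $q = a_{2i+1}$, let $\mathcal{S}_q$ consist of the simplices made up of
\begin{enumerate}
\item the points $a_{2i}$ and $a_{2i+2}$,
\item $\lfloor (d-1)/2 \rfloor$ disjoint pairs $\{a_l, a_{l+1}\}$ with $l > 2m+2$,
\item the point $a_1$, if $d$ is even.
\end{enumerate}
The only point outside such a simplex which is followed by an odd number of its elements is $q$. Since $d \geq 3$, each $\mathcal{S}_q$ has at least $cn$ elements. Lemma~\ref{lem:switch} gives $\reg(A) \geq (cn)^m \geq n^{n/5}$.
\end{proof}

\begin{theorem} \label{thm:cyclic}
For every $d \geq 3$ and all sufficiently large $n$, there is a set of $n$ points in general position in $\R^d$ whose secondary polytope has fewer faces in total than the secondary polytope of any cyclic configuration of $n$ points has vertices. In particular, no cyclic configuration minimizes the number of regular triangulations.
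\end{theorem}

\begin{proof}
By Theorem~\ref{thm:upper}, some configuration has a secondary polytope with at most $(\log\log n)^{Cn}$ faces. For large $n$ this is less than the bound $n^{n/5}$ of Lemma~\ref{lem:cyclic}.
\end{proof}

\begin{thebibliography}{99}

\bibitem{afhhu} O.~Aichholzer, R.~Fabila-Monroy, T.~Hackl, C.~Huemer and J.~Urrutia, \emph{Empty monochromatic simplices}, Discrete Comput. Geom. 51 (2014).

\bibitem{afm} S.~Arya, G.~D. da~Fonseca and D.~M. Mount, \emph{On the combinatorial complexity of approximating polytopes}, Discrete Comput. Geom. 58 (2017).

\bibitem{bl} I.~B\'ar\'any and D.~G. Larman, \emph{Convex bodies, economic cap coverings, random polytopes}, Mathematika 35 (1988).

\bibitem{brass} P.~Brass, \emph{On the size of higher-dimensional triangulations}, in Combinatorial and Computational Geometry, MSRI Publications 52, 2005.

\bibitem{cg} L.~A. Caffarelli and C.~E. Guti\'errez, \emph{Real analysis related to the Monge--Amp\`ere equation}, Trans. Amer. Math. Soc. 348 (1996).

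\bibitem{drs} J.~A. De~Loera, J.~Rambau and F.~Santos, \emph{Triangulations: Structures for Algorithms and Applications}, Springer, 2010.

\bibitem{dwyer} R.~A. Dwyer, \emph{Higher-dimensional Voronoi diagrams in linear expected time}, Discrete Comput. Geom. 6 (1991).

\bibitem{epw} H.~Edelsbrunner, F.~P. Preparata and D.~B. West, \emph{Tetrahedrizing point sets in three dimensions}, J. Symbolic Comput. 10 (1990).

\bibitem{fs} A.~Fern\'andez and F.~Santos, \emph{Associahedra minimize $f$-vectors of secondary polytopes of planar point sets}, arXiv:2110.00544.

\bibitem{gkz} I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, Resultants, and Multidimensional Determinants}, Birkh\"auser, 1994.

\bibitem{kw} D.~J. Kleitman and K.~J. Winston, \emph{On the number of graphs without $4$-cycles}, Discrete Math. 41 (1982).

\bibitem{kvy} A.~Kupavskii, A.~Volostnov and Y.~Yarovikov, \emph{Minimum number of partial triangulations}, European J. Combin. 108 (2023).

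\bibitem{mcdiarmid} C.~McDiarmid, \emph{On the method of bounded differences}, in Surveys in Combinatorics, Cambridge University Press, 1989.

\bibitem{pps} A.~Padrol, E.~Philippe and F.~Santos, \emph{Many regular triangulations and many polytopes}, arXiv:2207.01985.

\bibitem{seidel} R.~Seidel, \emph{The upper bound theorem for polytopes: an easy proof of its asymptotic version}, Comput. Geom. 5 (1995).

\bibitem{ssw} O.~Solan, Y.~Solomon and B.~Weiss, \emph{On problems of Danzer and Gowers and dynamics on the space of closed subsets of $\R^d$}, arXiv:1510.07179.

\end{thebibliography}

\end{document}
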